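# A Vieta-jumping proof of Rump's 100 Euro conjecture and Ball's plank theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang deduced an $\ell_p$ escape theorem, and with it Rump's 100 Euro conjecture, from Ball's plank theorem. We prove Zhang's theorem from scratch, for every $p$ and over both $\mathbb R$ and $\mathbb C$. The proof makes one extremal choice, reflects one vector, and applies the triangle inequality. It uses neither Bang's lemma nor matrix symmetrization. The same argument proves the finite-dimensional plank theorem itself, with arbitrary widths and centres.

## 1. The theorem and the known proofs

Throughout, $\mathbb K\in\{\mathbb R,\mathbb C\}$ and $e=(1,\dots,1)^T$. Absolute values and inequalities of vectors and matrices are entrywise. The main theorem of Zhang's paper [8, Theorem 1.4] is the following.

**Theorem 1.** *Let $1\le p\le\infty$, $1/p+1/q=1$ and $t>0$. Suppose that every row of $A\in\mathbb K^{m\times n}$ has $\ell_q$-norm at least $mt$. Then there is a nonzero $x\in\mathbb K^n$ with*
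$$\|x\|_p\le1\qquad\text{and}\qquad |Ax|\ge te.$$

Take $m=n$, $p=\infty$ and $t=1$. The theorem then says that if $|A|e=ne$, some $x\ne0$ satisfies $|Ax|\ge e\ge|x|$. This settles Rump's 100 Euro conjecture, which Rump [6, 7] had proved up to a factor $3+2\sqrt2$.

### Known proofs

Zhang obtains Theorem 1 by quoting Ball's plank theorem [4], stated as Theorem 3 below. That theorem carries all the difficulty. Ball's proof has two stages. It first symmetrizes a matrix by an orthogonal transformation and a diagonal scaling, and then chooses signs by Bang's lemma [5]. The preprint of Ambrus [2] follows the same plan.

The simplest previous proof that I know is due to Akopyan and Polyanskii [1] (September 2026). After a reduction to equal widths, which Theorem 1 does not need, it runs as follows.

1. Lift the problem to functionals $\ell_1,\dots,\ell_m$ on Euclidean $\mathbb R^m$.
2. Minimize $\sum p_i^2$, where $p_i=1/\ell_i(y_i)$, over all orthonormal bases $(y_i)$.
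3. Differentiate along plane rotations to obtain the symmetry relations $p_i^3\ell_i(y_j)=p_j^3\ell_j(y_i)$.
4. Solve a second extremal problem, over sign vectors and with weights $p_i^4$, and use these relations to carry out Bang's sign-flip computation.

### What is new

The theorems are Zhang's and Ball's; the contribution here is the proof. It replaces the two stages by a single move,
$$v_i\ \longmapsto\ \delta\sum_{j\ne i}v_j-v_i .$$
The proof takes place in the original space and has one extremal problem instead of two. No derivative is taken, no symmetry relation is established or used, and Bang's lemma is neither quoted nor reproved. The only extra cost is to let $\delta\to0$ at the end. The prerequisites are finite-dimensional compactness, Cauchy–Schwarz, and the duality of norms.

Several ingredients are borrowed. Starting from norming vectors, and controlling the norm by a quadratic form built from them, comes from [4] and also underlies [1]. Changing one vector of an extremal configuration is Bang's idea [5]. Exchanging the two roots of a quadratic in one variable is the classical device known as Vieta jumping. To my knowledge, its use in this problem is new.

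Section 2 is the complete proof of Theorem 1. Sections 3 and 4 are complements.

## 2. Proof of Theorem 1

Write $f_i(x)=(Ax)_i$. By $\ell_p$–$\ell_q$ duality there are $u_1,\dots,u_m\in\mathbb K^n$ with $\|u_i\|_p\le1$ and $|f_i(u_i)|\ge mt$.

Fix $0<\delta<1/m$, and for $z\in\mathbb R^m$ put
$$Q(z)=\sum_i z_i^2-\delta\sum_{i<j}z_iz_j .$$
Since $2|z_iz_j|\le z_i^2+z_j^2$, the value $Q(z)$ lies between $(1-m\delta)\sum z_i^2$ and $(1+m\delta)\sum z_i^2$. The terms of $Q$ containing $z_i$ add up to $z_i\bigl(z_i-\delta\sum_{j\ne i}z_j\bigr)$. Hence
$$Q\text{ is unchanged when } z_i \text{ is replaced by } \delta\sum_{j\ne i}z_j-z_i. \tag{1}$$

Call a tuple $(v_1,\dots,v_m)$ of vectors in $\mathbb K^n$ *admissible* if $|f_i(v_i)|\ge mt$ for every $i$, and
$$Q\bigl(g(v_1),\dots,g(v_m)\bigr)=Q\bigl(g(u_1),\dots,g(u_m)\bigr)$$
for every real-linear $g:\mathbb K^n\to\mathbb R$. The admissible tuples form a closed set containing $(u_1,\dots,u_m)$.

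Let $x=\frac1m\sum v_i$ be the mean of an admissible tuple. For every $g$ of norm at most $1$ with respect to $\|\cdot\|_p$, the bounds on $Q$ give
$$g(x)^2\le\frac1m\sum_i g(v_i)^2\le\frac{1+m\delta}{1-m\delta}=:R_\delta^2 .$$
Taking the supremum over $g$ gives $\|x\|_p\le R_\delta$ and $\|v_i\|_p\le\sqrt m\,R_\delta$. In particular, the set of admissible tuples is compact.

Choose an admissible tuple that maximizes $\sum_i|f_i(v_i)|$, and let $x$ be its mean. Fix $i$ and put
$$v_i'=\delta\sum_{j\ne i}v_j-v_i .$$
Then $|f_i(v_i')|\le|f_i(v_i)|$. Otherwise, by (1), replacing $v_i$ by $v_i'$ would give an admissible tuple with a larger sum. Since $\delta m\,x=(1+\delta)v_i+v_i'$, the triangle inequality gives
$$\delta m\,|f_i(x)|\ \ge\ (1+\delta)|f_i(v_i)|-|f_i(v_i')|\ \ge\ \delta\,|f_i(v_i)|\ \ge\ \delta mt .$$

Thus $|Ax|\ge te$ and $\|x\|_p\le R_\delta$. As $\delta\to0$ we have $R_\delta\to1$, so a subsequence of these vectors converges to some $x$ with $|Ax|\ge te$ and $\|x\|_p\le1$. It is nonzero because $t>0$. $\qquad\blacksquare$

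## 3. The spectral inequality and the full plank theorem

For completeness we derive the spectral form of Rump's conjecture [8, Theorem 1.7], by the Perron-vector scaling also used in [8]. The sign-real or sign-complex spectral radius of $A\in\mathbb K^{n\times n}$ is given by Rump's formula ([6, Theorem 3.1], [7, Theorem 2.4]):
$$\rho_{\mathbb K}(A)=\max_{x\in\mathbb K^n\setminus\{0\}}\ \min_{i:\,x_i\ne0}\frac{|(Ax)_i|}{|x_i|}.$$
Let $\rho$ denote the ordinary spectral radius.

**Corollary 2.** *Every $A\in\mathbb K^{n\times n}$ satisfies $\rho(|A|)\le n\,\rho_{\mathbb K}(A)$.*

*Proof.* We may assume that $r=\rho(|A|)>0$. By the Perron–Frobenius theorem, $|A|z=rz$ for some nonzero $z\ge0$. Consider the matrix $(a_{ij}z_j/z_i)$, where $i$ runs over the support of $z$ and $1\le j\le n$. It has at most $n$ rows, each of $\ell_1$-norm $r$.

Apply Theorem 1 to this matrix with $p=\infty$ and $t=r/n$, obtaining a vector $y$ with $|y|\le e$. The vector with entries $x_j=z_jy_j$ satisfies
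$$|Ax|\ge\frac rn\,z\ge\frac rn\,|x|.$$
The first inequality shows that $x\ne0$, so $\rho_{\mathbb K}(A)\ge r/n$. $\qquad\blacksquare$

Inserting weights into Section 2 proves the whole theorem that Zhang quotes. Unlike [1] and [4], we need no reduction to planks of equal width.

**Theorem 3 (Ball).** *Let $f_1,\dots,f_m$ be linear functionals of norm $1$ on a finite-dimensional real normed space $X$. Let $b_i\in\mathbb R$ and $w_i>0$, with $\sum w_i=1$. Then some $x\in X$ with $\|x\|\le1$ satisfies $|f_i(x)-b_i|\ge w_i$ for every $i$.*

*Proof.* Choose unit vectors $u_i$ with $f_i(u_i)=1$. Fix $0<\delta<1$ and put
$$Q(z)=\sum_i w_iz_i^2-\delta\sum_{i<j}w_iw_jz_iz_j,\qquad h_i(y)=f_i(y)-\frac{\delta b_i}{2+\delta w_i}.$$
We have
$$\Bigl|\sum_{i<j}w_iw_jz_iz_j\Bigr|\le\Bigl(\sum_i w_i|z_i|\Bigr)^2\le\sum_i w_iz_i^2,$$
so $Q(z)$ lies between $(1-\delta)\sum w_iz_i^2$ and $(1+\delta)\sum w_iz_i^2$. The terms containing $z_i$ add up to $w_iz_i\bigl(z_i-\delta\sum_{j\ne i}w_jz_j\bigr)$. Hence $Q$ is unchanged when $z_i$ is replaced by $\delta\sum_{j\ne i}w_jz_j-z_i$.

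Call $(v_1,\dots,v_m)\in X^m$ admissible if $|h_i(v_i)|\ge|h_i(u_i)|$ for every $i$, and
$$Q\bigl(g(v_1),\dots,g(v_m)\bigr)=Q\bigl(g(u_1),\dots,g(u_m)\bigr)\qquad\text{for every } g\in X^*.$$
For such a tuple put $x=\sum w_iv_i$. If $\|g\|\le1$, then
$$g(x)^2\le\sum_i w_i\,g(v_i)^2\le\frac{1+\delta}{1-\delta}.$$
Thus $\|x\|^2\le(1+\delta)/(1-\delta)$, and the admissible tuples form a nonempty compact set.

Choose one that maximizes $\sum|h_i(v_i)|$, and put $v_i'=\delta\sum_{j\ne i}w_jv_j-v_i$. As before, maximality gives $|h_i(v_i')|\le|h_i(v_i)|$. From $\delta x=(1+\delta w_i)v_i+v_i'$ we obtain
$$\delta\bigl(f_i(x)-b_i\bigr)=(1+\delta w_i)\,h_i(v_i)+h_i(v_i').$$
The triangle inequality now gives
$$|f_i(x)-b_i|\ \ge\ w_i|h_i(v_i)|\ \ge\ w_i|h_i(u_i)|\ \ge\ w_i(1-\delta|b_i|).$$
Let $\delta\to0$ and pass to a convergent subsequence. $\qquad\blacksquare$

## 4. An explicit vector for the cube

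Rump's conjecture and Corollary 2 use only the case $p=\infty$. This case has a second, independent proof that needs no compactness and no limit. It is Bang's sign argument [5] after a rescaling of the coordinates. Such rescalings are also used by Bakaev and Polyanskii [3] for a different covering problem on the cube. The observation here is that the absolute column sums of $A$ already give a scaling that works.

*Second proof of Theorem 1 for $p=\infty$.* After shrinking rows and deleting zero columns, we may assume that every row has $\ell_1$-norm exactly $mt$, and that $\mu_j=\sum_i|a_{ij}|>0$ for every $j$. Then $\sum_j\mu_j=m^2t$. Define the real symmetric matrix
$$H_{ik}=\operatorname{Re}\sum_j\frac{a_{ij}\overline{a_{kj}}}{\mu_j}.$$
Choose $\varepsilon\in\{\pm1\}^m$ maximizing $\varepsilon^TH\varepsilon$, and put
$$x_j=\frac{\sum_k\varepsilon_k\overline{a_{kj}}}{\sum_k|a_{kj}|}.$$
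Clearly $|x_j|\le1$. Reversing $\varepsilon_i$ cannot increase $\varepsilon^TH\varepsilon$, so $\sum_{k\ne i}\varepsilon_i\varepsilon_kH_{ik}\ge0$. Together with Cauchy–Schwarz, this gives
$$|(Ax)_i|\ \ge\ \varepsilon_i\operatorname{Re}(Ax)_i=\sum_k\varepsilon_i\varepsilon_kH_{ik}\ \ge\ H_{ii}=\sum_j\frac{|a_{ij}|^2}{\mu_j}\ \ge\ \frac{\bigl(\sum_j|a_{ij}|\bigr)^2}{\sum_j\mu_j}=t.\qquad\blacksquare$$
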